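\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage[ruled,vlined]{algorithm2e}

\title{A Simple QPTAS for Max Weight Independent Set in Graphs with Strongly Edge-Sublinear Separators}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple QPTAS for MWIS with Strongly Edge-Sublinear Separators}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{Independent set, approximation scheme, separators, branching}
\nolinenumbers
\hideLIPIcs

\newcommand{\wmis}{\textnormal{\textsc{Max Weight Independent Set}}\xspace}
\newcommand{\swmis}{\textnormal{\textsc{MWIS}}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Solve}{\text{\normalfont\textsc{Solve}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\SetKw{Return}{return}
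\DontPrintSemicolon

\begin{document}
\maketitle

\begin{abstract}
  Bonnet and Chang [arXiv~'26] gave a deterministic quasipolynomial-time approximation scheme (QPTAS) for \wmis on every hereditary class whose $m$-edge graphs have balanced separators of size $\Oh(m^b)$, for a constant $b<1$.
  Their proof combines multicommodity flows, a Sherali--Adams relaxation, an entropy argument, and the ellipsoid method.

  We give a short proof that needs none of these tools and relies on no outside theorem.
  The algorithm either cuts out a small ball or branches on a vertex, and its running time is bounded by counting short walks.
  It does not depend on the class, and it works in polynomial space.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \wmis (\swmis), the input is a graph~$G$ with rational vertex weights~$w$, and the goal is an independent set of the largest possible weight, denoted by~$\alpha_w(G)$.
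On general $n$-vertex graphs, even an $n^{1-\varepsilon}$-approximation is NP-hard to find~\cite{Hastad99,Zuckerman07}.
Restricting the input can help a great deal.
The problem has a polynomial-time approximation scheme on planar graphs~\cite{Baker94}, a quasipolynomial-time approximation scheme (QPTAS) for polygons in the plane~\cite{Adamaszek19}, and an exact quasipolynomial algorithm on $P_t$-free graphs~\cite{Gartland20}.

Bonnet and Chang~\cite{BonnetChang26} recently identified a property that all these classes share and that suffices for a QPTAS.
A hereditary class~$\mathcal C$ has \emph{strongly edge-sublinear separators} when, for some constants $0\leq b<1$ and $c\geq1$, each graph of~$\mathcal C$ with $m\geq1$ edges has a balanced separator with at most $cm^b$ vertices.

\begin{restatable}[Bonnet and Chang]{theorem}{mainresult}\label{thm:main}
  On every hereditary class~$\mathcal C$ with strongly edge-sublinear separators, \swmis has a deterministic QPTAS.
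  Specifically, given an $n$-vertex graph $G\in\mathcal C$, rational weights~$w$, and a rational $0<\varepsilon<1$, an independent set of weight at least $(1-\varepsilon)\alpha_w(G)$ can be computed in time
  \[
    \exp\bigl((\varepsilon^{-1}\log n)^{\Oh_{\mathcal C}(1)}\bigr)+L^{\Oh(1)},
  \]
  where~$L$ is the number of bits encoding~$w$ and~$\varepsilon$.
\end{restatable}

By the separator theorems of~\cite{Korhonen24,Davies26}, this covers the $H$-induced-minor-free graphs for each fixed~$H$.
For planar~$H$, a QPTAS had been conjectured by Gartland and Lokshtanov~\cite{Gartland23}.

\subparagraph*{Our result.}
We give an elementary and self-contained proof of \cref{thm:main}.

The proof in~\cite{BonnetChang26} is built around finding a balanced separator that is cheap to delete.
Vertex costs are extracted from a Sherali--Adams relaxation by conditioning, with an entropy argument.
The separator is computed with the Leighton--Rao flow--cut theorem, and its analysis invokes expanders and the Dvo\v{r}\'ak--Norin theorem on treewidth.
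The recursion runs inside the ellipsoid method, by round-or-cut.
Weights require a further separator theorem, for blow-ups of graphs in~$\mathcal C$.

Our algorithm (\cref{alg:solve}) never looks for a balanced separator.
It is a recursion with two rules, both of which handle weights directly.
The separator assumption enters once, in the time analysis, where it is applied to a subgraph of polylogarithmic size.
As a result, the same algorithm serves every class, without knowing~$b$ or~$c$, and its output is a $(1-\varepsilon)$-approximation on all graphs.
Its space usage is polynomial in the input size and~$1/\varepsilon$, whereas the relaxation in~\cite{BonnetChang26} has quasipolynomially many variables.

\subparagraph*{Related work.}
We combine three existing ideas.

The first is to grow a ball until the weight of its best independent set nearly stops increasing.
Nieberg, Hurink, and Kern~\cite{Nieberg04} did this on unit disk graphs, and Ghaffari, Kuhn, and Maus~\cite{Ghaffari17} on general graphs in a distributed setting.
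They solve the balls exactly, while we solve them recursively and approximately.
The alternative between cutting off a ball and exploiting a small diameter also drives the separator theorem of Plotkin, Rao, and Smith~\cite{Plotkin94}, which Filtser, Karol, Le, and Lehner~\cite{Filtser26} recently adapted to induced minors.

The second is to branch on a vertex whose closed neighborhood meets many paths, and to measure progress by summing, over all pairs of endpoints, the logarithm of the number of paths.
This is how Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski~\cite{Pilipczuk21} simplified the algorithm of Gartland and Lokshtanov~\cite{Gartland20} for $P_t$-free graphs.
We borrow their potential, with short walks in place of induced paths.

The third is to represent the edges of a pattern graph by randomly sampled paths, as Korhonen and Lokshtanov~\cite{Korhonen24} do for induced minors.
Bonnet and Chang~\cite[Section~3.2]{BonnetChang26} showed that short paths representing an expander are incompatible with strongly edge-sublinear separators.
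\Cref{lem:no-cube,lem:touch} are a variant of their argument, with a hypercube as the pattern and without flows or treewidth.

What we add is the observation that, in a graph of small diameter, the third idea supplies the branching vertex required by the second, while the first disposes of all other graphs.

\subparagraph*{Proof outline.}
Fix a suitable polylogarithmic radius~$r$.
Suppose first that some ball of radius~$r$ contains at most half of the vertices.
We recursively solve the concentric balls of radii $0,\ldots,r$ and find two consecutive ones whose solutions differ little in weight, or even get lighter.
We keep the inner solution, delete the outer ball, and continue with the rest of the graph.
The approximation ratio deteriorates only when we enter a ball, hence at most $\log n$ times along a branch.

Otherwise, the diameter is at most~$2r$.
Pick two random vertices and a random short walk between them.
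\Cref{sec:walks} shows that two such walks intersect or are adjacent with probability at least~$r^{-\Oh(1)}$.
Indeed, if they did not, we could assemble walks into the shape of a hypercube and get a sparse induced subgraph with no small balanced separator.
Hence some closed neighborhood~$N[v]$ meets the walk with probability at least~$r^{-\Oh(1)}$.
We branch on~$v$, which loses nothing.
Selecting~$v$ deletes~$N[v]$, and destroys so many walks that it can happen only polylogarithmically often along a branch.

\Cref{sec:algorithm} analyzes this recursion for integer weights, and \cref{sec:weights} rounds rational weights to small integers.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\log$ is in base~2.
A class is \emph{hereditary} if it contains all induced subgraphs of its members.
A set $S\subseteq V(G)$ is a \emph{balanced separator} of~$G$ if no component of $G-S$ has more than $2|V(G)|/3$ vertices.
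The closed neighborhood of~$v$ is~$N[v]$, and the ball~$B_i(x)$ is the set of vertices at distance at most~$i$ from~$x$, both taken in the graph currently called~$G$.
The total weight of a vertex set~$X$ is~$w(X)$.
From now on, $\mathcal C$ is a class as in \cref{thm:main}, with constants~$b$ and~$c$; the notation~$\Oh_{\mathcal C}$ hides factors depending on these.

Let $\ell\geq2$ be an integer.
An \emph{$\ell$-walk} is a sequence of~$\ell$ vertices in which consecutive vertices are equal or adjacent.
Two $\ell$-walks \emph{touch} if one of them meets~$N[v]$ for some vertex~$v$ of the other.
Let $p_G(x,y)$ be the number of $\ell$-walks from~$x$ to~$y$ in~$G$.
It is positive exactly when~$x$ and~$y$ are at distance less than~$\ell$.
The \emph{potential} of~$G$ is
\[
  \Phi_\ell(G):=\sum_{(x,y)\in V(G)^2}\log\bigl(1+p_G(x,y)\bigr).
\]
Deleting vertices never increases it.
If~$G$ is nonempty and has at most~$n$ vertices, where $n\geq2$, then $p_G(x,x)\geq1$ and $1+p_G(x,y)\leq1+n^{\ell-2}\leq n^\ell$.
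Thus
\begin{equation}\label{eq:range}
  1\leq\Phi_\ell(G)\leq|V(G)|^2\,\ell\log n.
\end{equation}

\section{Neighborhoods meeting many walks}\label{sec:walks}

This section proves the only property of~$\mathcal C$ that we will need.

\begin{lemma}\label{lem:drop}
  For every integer $\ell\geq2$, there is a positive integer $q=\ell^{\Oh_{\mathcal C}(1)}$ such that the following holds for all $n\geq2$.
  Every nonempty graph $G\in\mathcal C$ with at most~$n$ vertices and diameter less than~$\ell$ has a vertex~$v$ with
  \[
    \Phi_\ell(G-N[v])\leq\left(1-\frac1{q\log n}\right)\Phi_\ell(G).
  \]
\end{lemma}

Fix~$\ell$, and let~$d$ be the least integer such that $d\geq2$ and
\begin{equation}\label{eq:dimension}
  2^{(d-1)(1-b)}>12c\,d^3\ell^{1+b}.
\end{equation}
As $b<1$, this integer exists and $d=\Oh_{\mathcal C}(\log\ell)$.
Therefore
\[
  K:=(d\,2^d)^2=\ell^{\Oh_{\mathcal C}(1)}.
\]

\subsection{Hypercubes and separators}\label{subsec:cube}

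Let~$Q$ be the $d$-dimensional hypercube: its vertex set is $\{0,1\}^d$, and two vertices are adjacent if they differ in exactly one coordinate.
The standard bit-fixing argument shows that~$Q$ is hard to disconnect.

\begin{lemma}\label{lem:cube}
  For every $D\subseteq E(Q)$, some component of $Q-D$ contains all but at most $2d|D|$ edges of~$Q$.
\end{lemma}
\begin{proof}
  For each ordered pair $(u,v)$ of vertices, consider the path from~$u$ to~$v$ that flips the differing coordinates from left to right.
  A given edge, say in direction~$i$, lies on exactly~$2^d$ of these paths.
  Indeed, the edge determines $v_1,\ldots,v_{i-1}$ and $u_{i+1},\ldots,u_d$, and the only other constraint is $u_i\neq v_i$.
  So at most $2^d|D|$ of the paths use an edge of~$D$, and for some~$u$, at most~$|D|$ of the paths starting at~$u$ do.
  The component of~$u$ in $Q-D$ then misses at most~$|D|$ vertices.
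  Each edge that it misses is in~$D$ or is incident with a missed vertex, so there are at most $|D|+d|D|\leq2d|D|$ such edges.
\end{proof}

Call two edges of~$Q$ \emph{disjoint} if they have no common endpoint.

\begin{lemma}\label{lem:no-cube}
  Let $G\in\mathcal C$ and $\phi:V(Q)\to V(G)$.
  For each edge $e=uv$ of~$Q$, let~$P_e$ be an $\ell$-walk in~$G$ with ends~$\phi(u)$ and~$\phi(v)$.
  Then~$P_e$ and~$P_f$ touch for some disjoint edges $e,f$.
\end{lemma}
\begin{proof}
  Suppose not.
  Let $F\in\mathcal C$ be the subgraph of~$G$ induced by the vertices of all the walks, and let $t:=|V(F)|$.
  A perfect matching of~$Q$ gives pairwise vertex-disjoint walks, so $t\geq2^{d-1}\geq2$.
  As~$Q$ is connected, so is~$F$; in particular, $F$ has an edge.

  Consider a vertex~$x$ on a walk~$P_e$.
  If~$P_f$ contains~$x$ or a neighbor of~$x$, then~$f$ shares an endpoint with~$e$.
  There are $2d-1$ such edges~$f$, counting~$e$ itself.
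  Hence~$x$ lies on~$P_f$ for at most~$2d$ edges~$f$, and has degree at most $2d\ell$ in~$F$.
  It follows that $|E(F)|\leq d\ell t$, so~$F$ has a balanced separator~$S$ with $|S|\leq c(d\ell t)^b$.

  Let~$D$ be the set of edges of~$Q$ whose walks meet~$S$; then $|D|\leq2d|S|$.
  By \cref{lem:cube}, one component of $Q-D$ contains all but at most $4d^2|S|$ edges of~$Q$.
  The walks of its edges all lie in a single component of $F-S$, so they cover at most $2t/3$ vertices.
  The other walks must cover the rest of~$F$.
  Thus
  \[
    t/3\leq4d^2|S|\cdot\ell\leq4c\,d^3\ell^{1+b}\,t^b,
  \]
  that is, $t^{1-b}\leq12c\,d^3\ell^{1+b}$.
  Since $t\geq2^{d-1}$, this contradicts~\eqref{eq:dimension}.
\end{proof}

\subsection{Sampled walks}\label{subsec:sample}

Let $G\in\mathcal C$ be nonempty and of diameter less than~$\ell$.
A \emph{sampled walk} is obtained by choosing $x,y\in V(G)$ uniformly and independently, and then choosing uniformly one of the $p_G(x,y)\geq1$ possible $\ell$-walks from~$x$ to~$y$.

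\begin{lemma}\label{lem:touch}
  Two independent sampled walks touch with probability at least $1/K$.
\end{lemma}
\begin{proof}
  Call this probability~$\theta$, and orient the edges of~$Q$ arbitrarily.
  Draw a uniformly random map $\phi:V(Q)\to V(G)$.
  Then, independently for each oriented edge $e=uv$, draw a uniformly random $\ell$-walk~$P_e$ from~$\phi(u)$ to~$\phi(v)$.
  If~$e$ and~$f$ are disjoint, the images of their four endpoints are independent, so~$P_e$ and~$P_f$ are independent sampled walks.
  There are at most $|E(Q)|^2\leq K$ pairs of disjoint edges.
  By \cref{lem:no-cube}, in every outcome the walks of one such pair touch.
  The union bound gives $1\leq K\theta$.
\end{proof}

\begin{proof}[Proof of \cref{lem:drop}]
  Let~$P$ be a sampled walk.
  By \cref{lem:touch} and averaging, some fixed $\ell$-walk touches~$P$ with probability at least $1/K$.
  That walk has at most~$\ell$ vertices, so one of them, say~$v$, satisfies
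  \[
    \Pr\bigl[P\text{ meets }N[v]\bigr]\geq\frac1{K\ell}.
  \]
  For $x,y\in V(G)$, write $p_{xy}:=p_G(x,y)\geq1$, and let~$p'_{xy}$ count the $\ell$-walks from~$x$ to~$y$ that avoid~$N[v]$.
  (So $p'_{xy}=0$ if~$x$ or~$y$ is in~$N[v]$.)
  On the interval $[0,p_{xy}]$, the derivative of $z\mapsto\log(1+z)$ is at least $1/(1+p_{xy})\geq1/(2p_{xy})$.
  Therefore
  \begin{align*}
    \Phi_\ell(G)-\Phi_\ell(G-N[v])
      &=\sum_{x,y}\bigl(\log(1+p_{xy})-\log(1+p'_{xy})\bigr)\\
      &\geq\frac12\sum_{x,y}\frac{p_{xy}-p'_{xy}}{p_{xy}}
       =\frac{|V(G)|^2}{2}\Pr\bigl[P\text{ meets }N[v]\bigr]\\
      &\geq\frac{|V(G)|^2}{2K\ell}
       \geq\frac{\Phi_\ell(G)}{2K\ell^2\log n},
  \end{align*}
  where the last step is~\eqref{eq:range}.
  The lemma follows with $q:=2K\ell^2$.
\end{proof}

\section{The approximation algorithm}\label{sec:algorithm}

In this section, the input graph~$G_0$ has $n\geq2$ vertices and positive integer weights of sum~$W$.
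Given $0<\varepsilon<1$, we define
\begin{equation}\label{eq:parameters}
  k:=\lceil\varepsilon^{-1}\rceil\lceil\log n\rceil,
  \qquad r:=k\lceil\log W\rceil,
  \qquad\ell:=2r+1.
\end{equation}
All recursive calls use these same values.
Since $(1+1/k)^k\geq2$, we have $(1+1/k)^r\geq W$.

\subsection{Algorithm and correctness}\label{subsec:correctness}

We run \cref{alg:solve} on~$G_0$, breaking all ties by a fixed rule.

\begin{algorithm}[!htbp]
  \caption{$\Solve(G)$}\label{alg:solve}
  \KwIn{An induced subgraph~$G$ of~$G_0$.}
  \KwOut{An independent set of~$G$.}
  \lIf{$V(G)=\varnothing$}{\Return $\varnothing$}
  \eIf{some vertex~$x$ has $|B_r(x)|\leq|V(G)|/2$}{
    \tcp{ball rule}
    \lFor{$j=0,\ldots,r$}{$I_j\leftarrow\Solve(G[B_j(x)])$}
    Choose $i\in\{0,\ldots,r-1\}$ with $w(I_{i+1})\leq(1+1/k)\,w(I_i)$\;
    \Return $I_i\cup\Solve(G-B_{i+1}(x))$\;
  }{
    \tcp{branching rule}
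    Choose $v\in V(G)$ minimizing $\Phi_\ell(G-N[v])$\;
    \Return the heavier of $\Solve(G-v)$ and $\{v\}\cup\Solve(G-N[v])$\;
  }
\end{algorithm}

For real $s\geq1$, let $\rho(s):=(1+1/k)^{\log s}$.
The next lemma does not assume that $G_0\in\mathcal C$.

\begin{lemma}\label{lem:correctness}
  If $s\geq1$ and $|V(G)|\leq s$, then $\Solve(G)$ returns an independent set~$I$ of~$G$ with $\alpha_w(G)\leq\rho(s)\,w(I)$.
\end{lemma}
\begin{proof}
  Every recursive call is on a smaller graph, so we use induction on~$|V(G)|$, for all~$s$ at once.
  There is nothing to prove for the empty graph.
  For the branching rule, the claim follows from the induction hypothesis, the inequality $\rho(s)\geq1$, and
  \[
    \alpha_w(G)=\max\bigl\{\alpha_w(G-v),\ w(v)+\alpha_w(G-N[v])\bigr\}.
  \]

  Now consider the ball rule.
  The induction hypothesis forces $I_0=\{x\}$, so $w(I_0)\geq1$.
  The index~$i$ exists, as otherwise $w(I_r)>(1+1/k)^r\geq W$.
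  Let $J:=\Solve(G-B_{i+1}(x))$.
  The set~$I_i$ and all its neighbors lie in $B_{i+1}(x)$, so $I_i\cup J$ is independent.
  Moreover, $1\leq|B_{i+1}(x)|\leq s/2$.
  By induction and the choice of~$i$,
  \begin{align*}
    \alpha_w(G)
      &\leq\alpha_w(G[B_{i+1}(x)])+\alpha_w(G-B_{i+1}(x))\\
      &\leq\rho(s/2)\,w(I_{i+1})+\rho(s)\,w(J)\\
      &\leq\rho(s/2)(1+1/k)\,w(I_i)+\rho(s)\,w(J)
       =\rho(s)\,w(I_i\cup J).\qedhere
  \end{align*}
\end{proof}

Since $\rho(n)\leq e^{(\log n)/k}\leq e^\varepsilon\leq1/(1-\varepsilon)$, we get the desired ratio.

\begin{corollary}\label{cor:ratio}
  $\Solve(G_0)$ returns an independent set of weight at least $(1-\varepsilon)\alpha_w(G_0)$.
\end{corollary}

\subsection{Running time}\label{subsec:time}

\begin{lemma}\label{lem:time}
  If $G_0\in\mathcal C$, then $\Solve(G_0)$ runs in time $\exp(\ell^{\Oh_{\mathcal C}(1)})$ and space $(n\ell)^{\Oh(1)}$.
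\end{lemma}
\begin{proof}
  Note that $\log n\leq\ell$ and $\log W\leq\ell$.
  The numbers $p_G(x,y)$ are the entries of $(\mathrm{Id}+A)^{\ell-1}$, where~$A$ is the adjacency matrix of~$G$.
  Potentials can be compared exactly through the integers $2^{\Phi_\ell(G)}=\prod_{x,y}(1+p_G(x,y))$, which have $\Oh(n^2\ell\log n)$ bits.
  So each call does $(n\ell)^{\Oh(1)}$ work of its own.
  The recursion has depth at most~$n$, which gives the space bound.
  It remains to count the calls.

  We refer to the call on $G-B_{i+1}(x)$ or on $G-v$ as the \emph{main call} of $\Solve(G)$, and to its other calls, at most $r+1$ in number, as \emph{side calls}.
  Consider a path from the root of the recursion tree.
  Neither the number of vertices nor the potential increases along it.
  \begin{itemize}
    \item A side call of the ball rule keeps at most half of the vertices, and at least one.
      The path thus contains at most $\log n$ such calls.
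    \item When the branching rule is applied, every ball of radius~$r$ contains more than half of the vertices.
      Any two of these balls intersect, so the diameter is at most $2r<\ell$.
      By \cref{lem:drop} and the choice of~$v$, the side call multiplies the potential by at most $1-1/(q\log n)$.
      By~\eqref{eq:range}, the potential stays between~$1$ and $n^2\ell\log n$ while the graph is nonempty.
      The path thus contains at most $1+q\log n\cdot\ln(n^2\ell\log n)$ such calls.
  \end{itemize}
  Altogether, every path from the root has at most~$h$ side calls, for an integer $h=\ell^{\Oh_{\mathcal C}(1)}$.

  A node of the tree is determined by its depth and by the side calls on the path leading to it.
  Each of these is specified by its position on the path and by one of at most $r+1$ choices.
  The number of nodes is therefore at most
  \[
    (n+1)\bigl(1+n(r+1)\bigr)^h=\exp\bigl(\ell^{\Oh_{\mathcal C}(1)}\bigr).\qedhere
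  \]
\end{proof}

\section{Rational weights}\label{sec:weights}

The usual scaling makes~$W$ polynomial in~$n$ and~$1/\varepsilon$, and completes the proof.

\mainresult*

\begin{proof}
  Vertices of nonpositive weight can be deleted, and graphs with at most one vertex are trivial.
  So assume that all weights are positive and $n\geq2$.
  Let
  \[
    \tau:=\frac{\varepsilon}{2n}\max_{v\in V(G)}w(v)
    \qquad\text{and}\qquad
    w'(v):=\lceil w(v)/\tau\rceil.
  \]
  The weights~$w'$ are positive integers of sum $W\leq n\lceil2n/\varepsilon\rceil$.
  Let~$I$ be the output of \cref{alg:solve} on~$G$ with weights~$w'$ and accuracy $\varepsilon/2$.
  We have $w(v)\leq\tau w'(v)\leq w(v)+\tau$ for each~$v$.
  Also $n\tau\leq\varepsilon\alpha_w(G)/2$, because a single vertex is an independent set.
  By \cref{cor:ratio},
  \[
    w(I)\geq\tau w'(I)-n\tau
      \geq(1-\varepsilon/2)\,\tau\alpha_{w'}(G)-n\tau
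      \geq(1-\varepsilon/2)\,\alpha_w(G)-n\tau
      \geq(1-\varepsilon)\alpha_w(G).
  \]
  Computing~$w'$ and the parameters in~\eqref{eq:parameters} takes time $L^{\Oh(1)}$.
  These parameters satisfy $\ell=\Oh(\varepsilon^{-1}\log n\cdot\log(n/\varepsilon))$, so \cref{lem:time} bounds the remaining time by $\exp\bigl((\varepsilon^{-1}\log n)^{\Oh_{\mathcal C}(1)}\bigr)$.
\end{proof}

\subparagraph*{AI disclosure.}
This note, including its proofs, was produced by an AI system.
It has not been formally verified.

\end{document}
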